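\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{D}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\title{On the local-global principle for congruences between elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $n$ is prime to $42$ and two elliptic curves over $\Q$ have
isomorphic $n$-torsion over every completion, then they have isomorphic
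$n$-torsion over $\Q$. This follows from a classification, valid over every
number field, of the Galois modules locally isomorphic to $E[p^r]$ for
$p\geq5$. Examples with $n=3,4,7$ show that none of the primes $2,3,7$ can be
allowed.
\end{abstract}

\section{Introduction}

Two elliptic curves $E,E'$ over a number field $k$ are called
\emph{$n$-congruent} if the Galois modules $E[n]$ and $E'[n]$ are isomorphic.
No condition is imposed on the Weil pairings. We say that the
\emph{local-global principle holds for $n$-congruences} over $k$ if any two
curves which are $n$-congruent over every completion of $k$ are $n$-congruent
over $k$. The corresponding problems for torsion points and for isogenies were
studied by Katz \cite{Kat}, Sutherland \cite{Sut}, Anni \cite{Ann} and Vogt
\cite{Vog}.

For congruences the answer is positive when $E[p]$ is absolutely irreducible
for every $p\mid n$, since the traces of Frobenius then determine $E[n]$
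(Carayol \cite{Car}). Without this hypothesis traces do not suffice. Already
for prime $n$, the criterion of Kraus and Oesterl\'e \cite{KO} compares only
semisimplifications, and Cremona and Freitas \cite{CF} treat the reducible case
by comparing number fields. It is natural to ask whether the full local
information is enough. Over the rationals we obtain the following answer.

\begin{thm}\label{rational}
Let $n$ be prime to $42$ and let $E,E'$ be elliptic curves over $\Q$ which are
$n$-congruent over $\Q_\ell$ for almost all primes $\ell$.
\begin{enumerate}
\item If they are also $n$-congruent over $\Q_p$ for every $p\mid n$, then they
are $n$-congruent over $\Q$.
\item In general, they fail to be $n$-congruent over $\Q$ exactly when $n$ has
a prime factor $p\in\{11,19,43,67,163\}$ such that $E$ has complex
multiplication by $\Q(\sqrt{-p})$ and $E'$ is the quadratic twist of $E$ by
$-p$.
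\end{enumerate}
The local-global principle for $n$-congruences over $\Q$ is false for
$n=3,4,7$.
\end{thm}

Thus $\{2,3,7\}$ is the exact set of primes for some power of which the
principle fails over $\Q$. As an application, Corollary \ref{frobenius}
characterizes congruences by Frobenius data with no irreducibility hypothesis.

By the Chinese remainder theorem it is enough to treat $n=p^r$. Following
Larsen \cite{Lar}, we call two homomorphisms
$\rho,\rho'\colon G\to\GL_2(\Z/p^r\Z)$ \emph{element-conjugate} if $\rho(g)$
and $\rho'(g)$ are conjugate for each $g\in G$. The Chebotarev density theorem
translates our problem into group theory.

\medskip
\noindent{\bf Chebotarev Criterion.} {\it Two continuous representations of the
absolute Galois group $G_k$ in $\GL_2(\Z/p^r\Z)$ are isomorphic over almost all
completions of $k$ if and only if they are element-conjugate.}
\medskip

The closest earlier results concern locally conjugate subgroups, that is,
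subgroups related by a bijection which preserves conjugacy classes. They were
classified in $\GL_2(\F_p)$ by Sutherland \cite{Sut2}, whose work essentially
contains the group theory for $r=1$, and in $\GL_2(\Z/p^2\Z)$ by Kim
\cite{Kim}. Ophir and Weiss \cite{OW} study what characteristic polynomials
modulo $p^r$ say about reducibility. To our knowledge, the residually reducible
case of our problem has not been settled for general $r$. We settle it for all
$p\geq5$.

\begin{thm}[Main Theorem]\label{main}
Let $p\geq5$ be a prime, let $r\geq1$ and let $E$ be an elliptic curve over a
number field $k$. Let $H$ be the image of $G_k$ in $\PGL(E[p])$.
\begin{enumerate}
\item Up to isomorphism, there is at most one $G_k$-module $X$ which is
isomorphic to $E[p^r]$ over almost all completions of $k$ but not over $k$. It
exists if and only if the representation on $E[p^r]$ is exceptional in the
sense of section \ref{notation}.
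\item If $X$ exists, then either $|H|\leq2$, or $H$ is dihedral of order $2p$
and $X\cong E[p^r]\otimes\psi$, where $\psi$ is the quadratic character of $H$.
\item Suppose that $X$ exists and that some place $v\mid p$ has ramification
index $e$ with $p>6e+1$. Then the second alternative holds. If moreover $e$ is
odd, then $X$ and $E[p^r]$ are not isomorphic over $k_v$.
\end{enumerate}
\end{thm}

In particular, over a field of degree $d$ and for $p>6d+1$, the principle holds
for $p^r$ up to a quadratic twist, and it holds exactly if $d$ is odd. The last
example of section \ref{examples} shows that in even degree no bound linear in
$d$ removes the twist. We do not decide whether some other function of $d$ does,
and we do not classify the exceptions for powers of $2$ and $3$.

The proof attaches to a pair of element-conjugate representations a linear map
between modules of matrices of trace zero. This map extends to an isometry of
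the determinant form, and the only obstruction to conjugacy is the determinant
of that isometry. The passage from a $p$-subgroup of $\SL_2$ to the trace-zero
parts of its elements is due to Pink \cite{Pin}. We also decompose the $p$-part
of the image under an element of order prime to $p$, as Paladino, Ranieri and
Viada \cite{PRV} do for the divisibility problem. Section \ref{structure}
derives the theorems from two propositions, which are prepared in section
\ref{isometries} and proved in section \ref{propositions}.

\section{Known results and notation}\label{notation}

Until section \ref{examples}, $p\geq5$ is a prime and $A=\Z/p^r\Z$. We write
$\bar\rho$ for the reduction modulo $p$ of a representation $\rho$, and
$\omega$ for the cyclotomic character modulo $p$. We use the following two
theorems.

\begin{thm}[{\cite[Th\'eor\`eme 1]{Car}}]\label{carayol}
If $\rho,\rho'\colon G\to\GL_2(A)$ have the same trace and $\bar\rho$ is
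absolutely irreducible, then $\rho$ and $\rho'$ are conjugate.
\end{thm}

\begin{thm}[\cite{Maz}; see \cite{BK} for $p=11$]\label{mazur}
Let $p\geq11$ and $p\equiv3\pmod4$. If $E/\Q$ has a rational isogeny of degree
$p$, then $p\in\{11,19,43,67,163\}$. Moreover $E$ has complex multiplication by
the maximal order of $\Q(\sqrt{-p})$, unless $p=11$ and
$j(E)\in\{-11^2,-11\cdot131^3\}$.
\end{thm}

Let $V\subset M_2(A)$ be the module of matrices of trace zero. It carries the
perfect symmetric form $B(x,y)=\frac12\tr(xy)$, and we put
$q(x)=B(x,x)=-\det x$. Every isometry of $V$ has determinant $\pm1$, and $-1$
has determinant $-1$. By the isomorphism $\PGL_2\cong\SO_3$ over the local ring
$A$, the isometries of determinant $1$ are exactly the maps
$\Ad\gamma\colon x\mapsto\gamma x\gamma^{-1}$ with $\gamma\in\GL_2(A)$. For
$g\in M_2(A)$ we write
\[
g=t(g)+x(g),\qquad g^*=t(g)-x(g),\qquad\text{with } t(g)\in A,\ x(g)\in V.
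\]
The map $g\mapsto g^*$ reverses products, and $gg^*=\det g$.

Let $W$ be any free $A$-module of finite rank with a perfect symmetric form
$B$, and again put $q(x)=B(x,x)$. Two vectors $x,x'\in W$ have the \emph{same
type} if both are zero, or if
\[
x=p^jy,\quad x'=p^jy',\quad 0\leq j<r,\quad y,y'\notin pW,\quad
q(y)\equiv q(y')\pmod{p^{r-j}}.
\]
This does not depend on the choice of $y$ and $y'$. Isometries preserve types.
For a submodule $N\subset V$ we put
\[
\overline N=\{y\bmod p\ :\ y\in V,\ p^{r-1}y\in N\}\subset V/pV .
\]
A \emph{Borel plane} in $V/pV$ is the orthogonal complement of an isotropic
line. Equivalently, it is a conjugate of the plane of upper triangular
matrices.

Now let $\rho\colon G\to\GL_2(A)$ be a homomorphism such that $\bar\rho$ is not
absolutely irreducible. Element-conjugate homomorphisms have the same kernel,
so we may and do assume that $\rho$ is injective. Let
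$\chi_1\oplus\chi_2$ be the semisimplification of $\bar\rho$ over
$\overline{\F}_p$, and set
\[
\psi=\chi_1/\chi_2,\qquad P=\ker\chi_1\cap\ker\chi_2 .
\]
Then $P$ is a normal $p$-subgroup and $G/P$ is abelian of order prime to $p$.
By the Schur--Zassenhaus theorem $G=P\rtimes\Delta$. Fix $\delta\in\Delta$ such
that $\psi(\delta)$ generates $\psi(G)$. If $d\in\Delta$ and $\psi(d)=1$, then
$\rho(d)$ is scalar modulo $p$ and has order prime to $p$, so it is scalar.
Hence $\rho(\Delta)$ is generated by $\rho(\delta)$ and by scalars. Finally we
define
\[
z=x(\rho(\delta)),\qquad M=\sum_{g\in P}A\,x(\rho(g)),\qquad N=M+Az .
\]

\begin{D}
The representation $\rho$ is \emph{exceptional} if $\bar\rho$ is not absolutely
irreducible, $\psi^2=1$, the group $P$ is abelian and $\overline N$ contains a
Borel plane.
\end{D}

Proposition \ref{classification} will show that this does not depend on the
choice of $\Delta$ and $\delta$.

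\section{Structure of the proof of the Main Theorem}\label{structure}

The group theory is contained in Propositions \ref{classification} and
\ref{dihedral}. The only arithmetic ingredient is the following lemma, which is
a standard consequence of Serre's description of inertia \cite{Ser}.

\begin{lem}\label{inertia}
Let $v\mid p$ have ramification index $e$, with $p>6e+1$. Then the image in $H$
of an inertia group at $v$ has order greater than $2$.
\end{lem}

\begin{proof}
Let $F_0$ be the maximal unramified extension of $k_v$. Some quadratic twist of
$E$ is semistable over an extension of $F_0$ of degree at most $3$. This is
clear for potentially multiplicative reduction. For potentially good reduction,
inertia acts on the $\ell$-adic Tate module, $\ell\neq p$, through a cyclic
subgroup of $\SL_2(\Z_\ell)$ of order $1,2,3,4$ or $6$ \cite[\S5.6]{Ser}, whose
image modulo $\pm1$ has order at most $3$.

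Twisting does not change the projective representation. So, if the lemma is
false, we obtain an extension $F/F_0$ of degree at most $6$ and a semistable
curve over $F$ on whose $p$-torsion $G_F$ acts by scalars. The absolute
ramification index of $F$ satisfies $e_F\leq6e<p-1$.

If the reduction is ordinary or multiplicative, the two characters of $G_F$ on
the $p$-torsion are $1$ and $\omega$. Then $\mu_p\subset F$ and $p-1\mid e_F$,
which is impossible.

If the reduction is supersingular, the points of order $p$ lie in the formal
group. They are defined over an extension of degree dividing $p-1$, so their
parameters have valuation in $\frac1{p-1}\Z$, for the normalized valuation of
$F$. The Newton polygon of multiplication by $p$ \cite[\S1.10]{Ser} shows that
one of these valuations is either $e_F/(p^2-1)$, or $a/(p^2-p)$ for an integer
$a$ with $0<a<e_F$. Then $p+1\mid e_F$ or $p\mid a$, and both are impossible.
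\end{proof}

\noindent{\bf Conclusion of the proof of Theorem \ref{main}.}
Parts 1 and 2 follow from the Chebotarev Criterion and Propositions
\ref{classification} and \ref{dihedral}. In part 3, Lemma \ref{inertia}
excludes $|H|\leq2$. It also shows that the image of inertia contains the
subgroup of order $p$ of the dihedral group $H$. Hence $E[p]$ has a unique
$G_{k_v}$-stable line. Let $\chi\colon G_{k_v}\to\F_p^*$ be its character. The
unique stable line of $X[p]\cong E[p]\otimes\psi$ has character $\chi\psi$. If
$X\cong E[p^r]$ over $k_v$, then $\psi$ is trivial on $G_{k_v}$, and
$\omega=\chi^2$ on this group. So $k_v$ contains the quadratic subfield of
$\Q(\mu_p)$, and $e$ is even. \hfill$\square$

\begin{cor}\label{fields}
Let $k$ have degree $d$. The local-global principle holds for $n$-congruences
over $k$ if every prime $p\mid n$ satisfies one of the following conditions:
\begin{enumerate}
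\item $p\geq11$ and $p$ is unramified in $k$;
\item $d$ is odd and $p>6d+1$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases some place above $p$ has odd ramification index $e$ with
$p>6e+1$. Apply part 3 of Theorem \ref{main} to each prime power in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Suppose that $p^r\mid n$ and $E[p^r]\not\cong E'[p^r]$. Then the representation
on $E[p^r]$ is exceptional, and so $\psi^2=1$. Let $c$ be a complex
conjugation, and number the characters so that $\chi_1(c)=1$ and
$\chi_2(c)=-1$. Then $2\chi_1(g)=\tr\bar\rho(g)+\tr\bar\rho(cg)$, so $\chi_1$
takes values in $\F_p^*$. Since $\omega=\chi_1^2\psi$ is surjective, $-1$ is
not a square modulo $p$, and $\psi$ is the character of $\Q(\sqrt{-p})$. In
particular $p\neq5$, so $p\geq11$. Part 3 of Theorem \ref{main}, with $e=1$,
now proves the first assertion.

It also shows that $E[p]$ has a unique stable line and that
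$E'[p]\cong E[p]\otimes\psi$. So Theorem \ref{mazur} applies. If $p=11$ and
$j(E)$ is odd, some quadratic twist of $E$ has good ordinary reduction at $2$,
so its trace of Frobenius at $2$ is $\pm1$. But $2$ is inert in
$\Q(\sqrt{-11})$, so $\psi(\mathrm{Frob}_2)=-1$ and this trace is divisible by
$11$. This excludes the two additional values of $j$. Thus $E$, and by symmetry
$E'$, has complex multiplication by the maximal order of $\Q(\sqrt{-p})$. Hence
$E'$ is the twist of $E$ by a quadratic character. Comparing the stable lines
in the $p$-torsion, we see that this character is $\psi$.

The converse in the second assertion and the counterexamples for $n=3,4,7$ are
established in section \ref{examples}.
\end{proof}

For a prime $\ell$ of good reduction of $E/\Q$, let $\pi_\ell$ be the Frobenius
endomorphism, $a_\ell(E)$ its trace and
$b_\ell(E)=[\End_{\F_\ell}(E):\Z[\pi_\ell]]$. Duke and T\'oth \cite{DT} showed
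that these integers determine the conjugacy class of Frobenius on the torsion
prime to $\ell$.

\begin{cor}\label{frobenius}
Let $n$ be prime to $42$ and let $E,E'$ be elliptic curves over $\Q$, with $E$
without complex multiplication. Then $E[n]\cong E'[n]$ if and only if, for
almost all primes $\ell$,
\[
\gcd(n,b_\ell(E))=\gcd(n,b_\ell(E'))\quad\text{and}\quad
a_\ell(E)\equiv a_\ell(E')\pmod{n\gcd(n,b_\ell(E))}.
\]
\end{cor}

\begin{proof}
We may assume that $n=p^r$. Put $t=a_\ell(E)/2$ and $p^j=\gcd(n,b_\ell(E))$,
and define $t',j'$ in the same way from $E'$. Frobenius is scalar on $E[p^i]$
if and only if $p^i\mid b_\ell(E)$, and its trace-zero part on the Tate module
has square $t^2-\ell$. By Corollary \ref{conjugacy}, the two Frobenius matrices
are conjugate modulo $p^r$ if and only if
\[
j=j',\qquad t\equiv t'\pmod{p^r},\qquad t^2\equiv t'^2\pmod{p^{r+j}} .
\]
Here the last condition is automatic for $j=0$ and for $j=r$. If $j>0$, then
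$t$ is a unit. So in all cases the two congruences amount to
$t\equiv t'\pmod{p^{r+j}}$. Now apply Theorem \ref{rational}.
\end{proof}

\section{The extension of pointwise isometries}\label{isometries}

We need a form of Witt's extension theorem for submodules which need not be
free.

\begin{lem}\label{witt}
Let $W$ be a free $A$-module of finite rank with a perfect symmetric form. Let
$L\subset W$ be a submodule and $f\colon L\to W$ a linear map such that $x$ and
$f(x)$ have the same type for every $x\in L$. Then $f$ extends to an isometry
of $W$.
\end{lem}

\begin{proof}
Choose a basis $w_1,\dots,w_m$ of $W$ and integers
$0\leq a_1\leq\dots\leq a_s<r$ such that $L$ is generated by the vectors
$p^{a_i}w_i$ with $i\leq s$. Write $f(p^{a_i}w_i)=p^{a_i}u_i$. The map $f$ is
injective and sends $p^{r-1}w_i$ to $p^{r-1}u_i$, so $u_1,\dots,u_s$ are
independent modulo $p$. For $i\leq j\leq s$, the hypothesis applied to
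$p^{a_j}w_i$, $p^{a_j}w_j$ and $p^{a_j}(w_i+w_j)$ gives
\begin{equation}\label{gram}
B(u_i,u_j)\equiv B(w_i,w_j)\pmod{p^{r-a_j}} .
\end{equation}
By Witt's theorem over $\F_p$ we can complete the $u_i$ to a basis
$u_1,\dots,u_m$ of $W$ with the same Gram matrix modulo $p$ as the $w_i$. Put
$a_j=r-1$ for $j>s$. Then \eqref{gram} holds for all $i\leq j\leq m$.

We now correct $u_1,\dots,u_m$ in this order. At step $j$, consider the map
\[
W\to A^j,\qquad u\mapsto\bigl(B(u_1,u),\dots,B(u_{j-1},u),q(u)\bigr).
\]
Its differential at $u_j$ is surjective modulo $p$, because $B$ is perfect and
$u_1,\dots,u_j$ are independent modulo $p$. By Hensel's lemma we can add to
$u_j$ an element of $p^{r-a_j}W$ so that \eqref{gram} becomes an equality for
all $i\leq j$. This changes neither $p^{a_j}u_j$ nor $u_j\bmod p$. It preserves
the congruences with larger second index, since the $a_i$ are non-decreasing.
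After step $m$, the map $w_i\mapsto u_i$ is the required isometry.
\end{proof}

\begin{lem}\label{sign}
Let $L\subset V$ be a submodule. There is an isometry of $V$ of determinant
$-1$ which fixes $L$ pointwise if and only if $\overline L$ contains no Borel
plane.
\end{lem}

\begin{proof}
Suppose that $\overline L\supset I^\perp$ for an isotropic line $I$. If an
isometry fixes $L$ pointwise, its reduction is the identity on $I^\perp$. It is
also the identity on $(V/pV)/I^\perp$, which is dual to $I\subset I^\perp$. So
its determinant is $1$.

Suppose that $\overline L$ contains no Borel plane. Then $\overline L^\perp$ is
not contained in an isotropic line, so it contains a non-isotropic vector. By
the theory of elementary divisors, $L$ lies in a direct summand $L'$ of $V$
whose reduction is $\overline L$. The reduction of $L'^\perp$ is
$\overline L^\perp$. Hence there is $w\in L'^\perp$ with $q(w)\in A^*$, and we
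take the reflection in $w$.
\end{proof}

\begin{cor}\label{conjugacy}
Two matrices $g,g'\in M_2(A)$ are conjugate if and only if $t(g)=t(g')$ and the
vectors $x(g),x(g')$ have the same type. In particular $g^*$ is conjugate to
$g$.
\end{cor}

\begin{proof}
The conditions are clearly necessary. If they hold, the map
$c\,x(g)\mapsto c\,x(g')$ is well defined on $A\,x(g)$ and preserves types. It
extends to an isometry by Lemma \ref{witt}. By Lemma \ref{sign}, applied to the
cyclic module $A\,x(g)$, we can choose this isometry of determinant $1$.
\end{proof}

\subsection{The linear structure of the $p$-part}

The next lemma produces the linear map to which Lemma \ref{witt} will be
applied. Its proof is the place in the group theory where we need $p\neq3$.

\begin{lem}\label{linear}
Let $P$ be a finite $p$-group and let $\eta,\eta'\colon P\to\SL_2(A)$ be
homomorphisms with the same trace. Then
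\[
\Theta=\bigl\{\bigl(x(\eta(g)),x(\eta'(g))\bigr):g\in P\bigr\}
\]
is a submodule of $V\oplus V$.
\end{lem}

\begin{proof}
Replace $P$ by its image in the algebra $M_2(A)\times M_2(A)$. As the traces
agree, each $g\in P$ can be written as $t_g+\theta_g$ with $t_g\in A$ and
$\theta_g\in V\oplus V$, and then $g^{-1}=t_g-\theta_g$. Since $g$ is unipotent
modulo $p$, we have $t_g\in1+pA$ and $\theta_g^2=t_g^2-1\in pA$. The binomial
theorem gives
\[
\theta_{g^p}=\Bigl(\sum_{i\text{ odd}}\binom pi\,t_g^{\,p-i}
(t_g^2-1)^{(i-1)/2}\Bigr)\theta_g .
\]
Because $p\geq5$, the terms with $i\geq3$ lie in $p^2A$. By induction,
\begin{equation}\label{powers}
\theta_{g^{p^i}}\in p^i(1+pA)\,\theta_g\qquad\text{for all } i\geq0 .
\end{equation}
For $g,u\in P$, multiply the identity $gu+(gu)^{-1}=2t_{gu}$ on the right by
$g$. We get $gug+u^{-1}=2t_{gu}\,g$, and therefore
\begin{equation}\label{sandwich}
\theta_{gug}=\theta_u+2t_{gu}\,\theta_g .
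\end{equation}

Fix $g,u\in P$ and let $C=\{c\in A:\theta_u+c\,\theta_g\in\Theta\}$. This set
contains $0$. Let $c\in C$, say $\theta_u+c\,\theta_g=\theta_{u'}$, and apply
\eqref{sandwich} to $g^{p^i}$ and $u'$. By \eqref{powers}, the set $C$ contains
an element congruent to $c+2p^i$ modulo $p^{i+1}A$. Repeating this, we see that
$C$ meets every class modulo $p^{i+1}A$ contained in $c+p^iA$. Induction on $i$
gives $C=A$. So $\Theta$ is closed under addition. Being finite and non-empty,
it is a subgroup, and hence a submodule.
\end{proof}

We return to the notation of section \ref{notation}, and put
$R=\Ad\rho(\delta)$.

\begin{lem}\label{splitting}
Suppose that $\psi\neq1$. Then $q(z)$ is a unit and $V=Az\oplus W$ with
$W=z^\perp$. The projection on $Az$ is a polynomial in $R$. Consequently
$M=M_0\oplus M_1$, where $M_0=M\cap Az$ and $M_1=M\cap W$.
\end{lem}

\begin{proof}
The eigenvalues of $\bar\rho(\delta)$ are distinct, so $q(z)$ is a unit. The
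isometry $R$ fixes $z$, and its eigenvalues on $W/pW$ are
$\psi(\delta)^{\pm1}\neq1$. So $R-1$ is invertible on $W$. As $R$ has order
prime to $p$, the average of its powers is the projection on $Az$. Finally $M$
is stable under $R$, because $P$ is normal.
\end{proof}

\section{The main Propositions}\label{propositions}

\begin{pro}\label{classification}
Let $\rho\colon G\to\GL_2(A)$ be a homomorphism.
\begin{enumerate}
\item If $\rho$ is exceptional, there is a unique homomorphism $\rho^\dagger$
such that $\rho^\dagger(g)=\rho(g)^*$ for all $g\in P\cup\Delta$. It is
element-conjugate to $\rho$, but not conjugate to $\rho$.
\item If $\rho'$ is element-conjugate to $\rho$ but not conjugate to $\rho$,
then $\rho$ is exceptional and $\rho'$ is conjugate to $\rho^\dagger$.
\end{enumerate}
\end{pro}

\begin{proof}
1. The groups $P$ and $\Delta$ are abelian, so $g\mapsto\rho(g)^*$ is a
homomorphism on each of them. Let $g\in P$ and $d\in\Delta$. Since $\psi^2=1$,
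the matrix $\rho(d)^2$ is scalar. Hence
\[
\rho(d)^*\rho(g)^*(\rho(d)^*)^{-1}=\rho(d^{-1}gd)^*=\rho(dgd^{-1})^* ,
\]
and the two homomorphisms extend to $G=P\rtimes\Delta$. By Corollary
\ref{conjugacy}, the matrix $\rho^\dagger(gd)=\rho(dg)^*$ is conjugate to
$\rho(dg)$, and so to $\rho(gd)$. If we had
$\rho^\dagger=\gamma\rho\gamma^{-1}$, then $-\Ad\gamma$ would be an isometry of
determinant $-1$ fixing $N$ pointwise. This contradicts Lemma \ref{sign}.

\medskip
2. By Theorem \ref{carayol}, $\bar\rho$ is not absolutely irreducible, so the
notation of section \ref{notation} applies. After conjugating $\rho'$ we have
$\rho'(\delta)=\rho(\delta)$. A scalar matrix is conjugate only to itself, so
$\rho'=\rho$ on $\Delta$.

On $P$ the common determinant of $\rho$ and $\rho'$ takes values in $1+pA$, so
it has a unique square root $\lambda\colon P\to1+pA$. The homomorphisms
$\eta=\lambda^{-1}\rho$ and $\eta'=\lambda^{-1}\rho'$ from $P$ to $\SL_2(A)$
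are element-conjugate. The module $\Theta$ of Lemma \ref{linear} projects onto
$M$, and the two coordinates of each of its elements have the same type. In
particular, if the first is zero, so is the second. Thus $\Theta$ is the graph
of a linear map $f\colon M\to V$ which preserves types and satisfies
\[
f\bigl(x(\rho(g))\bigr)=x(\rho'(g))\qquad\text{for all } g\in P .
\]
Replacing $g$ by $\delta g\delta^{-1}$ shows that $fR=Rf$.

Call an isometry of $V$ \emph{admissible} if it extends $f$ and fixes $z$. We
claim that an admissible isometry exists, and that it can be chosen of
determinant $1$ if $\psi^2\neq1$.

If $\psi=1$, then $z=0$ and the claim is Lemma \ref{witt}. Let $\psi\neq1$. By
Lemma \ref{splitting} we have $f(M_0)\subset Az$ and $f(M_1)\subset W$. For
$g\in P$,
\[
t(\rho(\delta g))=t(\rho(\delta))\,t(\rho(g))+B\bigl(z,x(\rho(g))\bigr),
\]
and the same formula holds for $\rho'$. So $B(z,f(x))=B(z,x)$ for all $x\in M$,
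and $f$ is the identity on $M_0$. By Lemma \ref{witt}, the restriction of $f$
to $M_1$ extends to an isometry $\sigma$ of $W$. Then $1\oplus\sigma$ is
admissible.

Suppose that $\det\sigma=-1$ and $\psi^2\neq1$. An isometry has the same trace
as its inverse. So an isometry of the plane $W$ of determinant $-1$ has trace
$0$, and is an involution. Applied to $\sigma$ and $\sigma R$, this gives
$\sigma R=R^{-1}\sigma$ on $W$. For $x\in M_1$ we obtain
\[
Rf(x)=f(Rx)=\sigma Rx=R^{-1}f(x).
\]
Since $\psi(\delta)^2\neq1$, the map $R^2-1$ is invertible on $W$. Hence
$f(M_1)=0$ and $M_1=0$, so we may replace $\sigma$ by the identity. The claim
is proved.

Let $s$ be admissible. If $\det s=1$, then $s=\Ad\gamma$ for some $\gamma$, and
$\rho'=\gamma\rho\gamma^{-1}$ on $P$ and on $\Delta$, contrary to the
hypothesis. So every admissible isometry has determinant $-1$. By the claim,
$\psi^2=1$. The composition of $s$ with an isometry fixing $N$ pointwise is
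again admissible, so Lemma \ref{sign} shows that $\overline N$ contains a Borel
plane. Finally write $-s=\Ad\gamma$. As $x(\rho(\Delta))\subset Az$, we have
\[
\rho'(g)=t(\rho(g))+s\bigl(x(\rho(g))\bigr)=\gamma\,\rho(g)^*\gamma^{-1}
\qquad\text{for all } g\in P\cup\Delta .
\]
On $P$ the left side preserves products and the right side reverses them. So
$P$ is abelian. Therefore $\rho$ is exceptional and
$\rho'=\gamma\rho^\dagger\gamma^{-1}$.
\end{proof}

\begin{pro}\label{dihedral}
Let $\rho$ be exceptional and let $H$ be its image in $\PGL_2(\F_p)$. Then
either $|H|\leq2$, or $H$ is dihedral of order $2p$, its quadratic character is
$\psi$, and $\rho^\dagger$ is conjugate to $\rho\otimes\psi$.
\end{pro}

\begin{proof}
If $\bar\rho(P)$ is trivial, then $H$ is generated by the image of $\delta$,
and $|H|\leq2$. Otherwise there is $g_0\in P$ such that $y=x(\rho(g_0))$ is
nilpotent and non-zero modulo $p$. The matrix $y$ has a cyclic vector, so its
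centralizer in $M_2(A)$ is $A+Ay$. As $P$ is abelian, $M=Ay$. Since
$\overline N$ contains a plane, $z\neq0$, and $\psi$ has order $2$.

The matrix $\rho(\delta)^2$ is scalar, so $t(\rho(\delta))=0$ and
$\rho(\delta)=z$. It follows that $R=-1$ on $W$, and that
$\rho(d)^*=\psi(d)\rho(d)$ for $d\in\Delta$. The cyclic module $M$ is
indecomposable, and it is different from $Az$ because $q(y)\in pA$. By Lemma
\ref{splitting}, $M\subset W$. Therefore $z\rho(g)z^{-1}=\rho(g)^*$ for all
$g\in P$. This shows that $H$ is dihedral of order $2p$, and that
$\rho^\dagger=z(\rho\otimes\psi)z^{-1}$.
\end{proof}

\section{Examples}\label{examples}

Our examples of odd level all come from the following lemma.

\begin{lem}\label{twist}
Let $p$ be an odd prime. Suppose that $E[p]$ is a non-split extension of two
characters of $G_k$ whose ratio $\psi$ has order $2$, and let $E'$ be the twist
of $E$ by $\psi$. Then $E$ and $E'$ are not $p$-congruent over $k$. They are
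$p$-congruent over $k_v$ in each of the following cases:
\begin{enumerate}
\item $\psi$ is trivial on $G_{k_v}$;
\item $E[p]$ is a sum of two $G_{k_v}$-stable lines;
\item $v$ is archimedean, or the image of inertia at $v$ has order prime to
$p$.
\end{enumerate}
\end{lem}

\begin{proof}
The unique stable lines of $E[p]$ and $E'[p]$ have different characters $\chi$
and $\chi\psi$, which proves the first assertion. Case 1 is clear. In case 2
both modules are $\chi\oplus\chi\psi$. The projective image of $G_k$ is
dihedral of order $2p$, and a normal subgroup of it with cyclic quotient has
order divisible by $p$. So in case 3 the image of $G_{k_v}$ is a proper
subgroup. Its order is then $p$ or at most $2$, and we are in case 1 or case 2.
\end{proof}

\subsection{The prime $7$}

We use the classical coordinates $h$ on $X_0(7)$ and $t$ on $X_1(7)$, for which
\[
j=\frac{(h^2+13h+49)(h^2+5h+1)^3}{h},\qquad
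h=h(t)=\frac{t^3-8t^2+5t+1}{t(t-1)},
\]
and the Fricke involution is $h\mapsto49/h$ (see \cite[\S4]{Elk}). If a
rational point of $X_0(7)$ with $j\neq0,1728,\infty$ has isogeny character
$\chi$, its fibre in $X_1(7)$ has as splitting field the fixed field of
$\ker\chi^2$.

Let $E/\Q$ be a curve corresponding to $h_0=-71/13$, and let $\chi$ be its
isogeny character. Then
\[
j(E)=-\frac{3^3\cdot5^3\cdot7^5\cdot17^3}{13^7\cdot71}.
\]
We first show that $\chi^2=\omega^4$. Curves with this property are studied,
for another purpose, in \cite{GRSS}. The point $h(2)=-13/2$ corresponds to a
curve with a rational point of order $7$. Its image $-98/13$ under the Fricke
involution therefore corresponds to a curve containing $\mu_7$, and its fibre
has splitting field $\Q(\mu_7)^+$. Since $h(1-t)=-13-h(t)$, the same holds for
the fibre over $-13+98/13=h_0$. Hence $\chi^2$ is $\omega^2$ or $\omega^4$. In
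the first case $(\omega/\chi)^2=1$, so $49/h_0=-637/71$ would be a value of $h$
at a rational point. This is impossible, because for coprime integers $u,w$ the
fraction
\[
h(u/w)=\frac{u^3-8u^2w+5uw^2+w^3}{uw(u-w)}
\]
has odd numerator and even denominator.

So $\psi=\chi^2/\omega=\omega^3$ is the character of $\Q(\sqrt{-7})$. For
$\ell\neq7$, the image of inertia at $\ell$ has order divisible by $7$ exactly
when the valuation of $j(E)$ at $\ell$ is negative and prime to $7$. This
happens for $\ell=71$ and for no other $\ell$. In particular $E[7]$ is not
split. At $71$ the character $\psi$ is trivial, since $71\equiv1\pmod7$. At $7$
we consider the polynomial
\[
(h^2+13h+49)(h^2+5h+1)^3-j(E)h=49+(748-j(E))h+\cdots .
\]
It has $0$ as a simple root modulo $7$, so it has a root in $7\Z_7$. This root
differs from the $7$-adic unit $h_0$, so $E[7]$ has two $G_{\Q_7}$-stable
lines. By Lemma \ref{twist}, the curve $E$ and its twist by $-7$ are
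$7$-congruent over every completion of $\Q$, but not over $\Q$.

\subsection{The primes $3$ and $2$}

For $n=3$, take $E\colon y^2+xy-4y=x^3$. The point $(0,0)$ has order $3$, and
the discriminant is $-2^6\cdot109$. The field $\Q(E[3])$ has degree at most $6$
and contains the cube roots of the discriminant, so it equals
$\Q(\mu_3,\sqrt[3]{109})$. Lemma \ref{twist} applies with $\psi=\omega$. We are
in case 1 at $109$, in case 2 at $3$ because $109$ is a cube in $\Q_3$, and in
case 3 at all other places. So $E$ and its twist by $-3$ are a counterexample.

For $n=4$, consider a curve $y^2=(x-\alpha_1)(x-\alpha_2)(x-\alpha_3)$ over a
field $F$ of characteristic $0$, with $\alpha_i\in F$, and put
$T_i=(\alpha_i,0)$. An element $g\in G_F$ acts on the $4$-torsion as $1+2Y_g$,
where $Y_g$ is an endomorphism of the $2$-torsion. For $i\neq j$, the Weil
pairing $e_2(Y_gT_i,T_j)$ is the value at $g$ of the quadratic character
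attached to $\alpha_i-\alpha_j$ \cite[\S X.1]{Sil}, and these values determine
$Y_g$. Every group isomorphism between $2$-torsion groups preserves $e_2$ and
lifts to the $4$-torsion. Hence two such curves are $4$-congruent if and only
if their roots can be numbered so that the triples
$(\alpha_1-\alpha_2,\alpha_2-\alpha_3,\alpha_3-\alpha_1)$ agree modulo squares.

Take $E\colon y^2=x(x-1)(x+17)$, with triple $(1,17,-18)$, and let $E'$ be its
twist by $-1$. The triples of $E'$ are the cyclic shifts of $(-1,-17,18)$ and
the triples obtained from $(1,17,-18)$ by exchanging two entries. Over $\Q$
none of them agrees with $(1,17,-18)$ modulo squares. Over a completion, one of
them does as soon as $-1$ is a square, or two of the numbers $1,17,-2$ agree
modulo squares. Now $17$ is a square in $\mathbb R$ and in $\Q_2$, and $-1$ is
a square in $\Q_{17}$. At every other prime the three numbers are units, and
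units fall into only two square classes. So $E$ and $E'$ are a counterexample.

\subsection{Complex multiplication and fields of even degree}

Let $p\geq7$ be a prime with $p\equiv3\pmod4$. Let $\mathcal O$ be the maximal
order of $\Q(\sqrt{-p})$ and let $h_p$ be its class number, which is odd.
Choose a curve $E$ with complex multiplication by $\mathcal O$ over the real
field $F=\Q(j(\mathcal O))$ of degree $h_p$. Put $k=F(\sqrt{p(p-1)})$. This is
a real field of degree $2h_p$, so the character $\psi$ of $k(\sqrt{-p})/k$ has
order $2$.

The line $C=E[\sqrt{-p}]$ is stable, and multiplication by $\sqrt{-p}$
identifies $E[p]/C$ with $C\otimes\psi$. The quotient of $E$ by any other line
has complex multiplication by $\Z+p\mathcal O$, so its $j$-invariant has degree
$ph_p>2h_p$. Hence $E[p]$ does not split over $k$, nor over $F$. By Lemma
\ref{twist}, the curve $E$ and its twist $E'$ by $-p$ are not $p$-congruent
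over either field. When $h_p=1$ this proves the converse in part 2 of Theorem
\ref{rational}.

On the other hand, $E$ and $E'$ are $p$-congruent over every completion of $k$.
At the places above $p$ the character $\psi$ is trivial, because $1-p$ is a
square in $\Q_p$. At the other finite places $E$ has potentially good
reduction, so the image of inertia has order dividing $24$. Thus the
local-global principle for $p$-congruences fails over a field of degree
$2h_p=O(\sqrt p\,\log p)$. For instance, it fails for $p=163$ over
$\Q(\sqrt{326})$. So the parity hypotheses in Theorem \ref{main} and Corollary
\ref{fields} cannot be omitted.

\end{document}
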